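\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ms}{\mathbf P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Polynomials with divisors of many degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a number field $K$, let $F_K(x,y)$ count the integers $n\le x$ for which $t^n-1$ has divisors in $K[t]$ of at least $n/y$ different positive degrees. We prove that $F_K(x,y)\sim C_K(y)x/\log x$ for every fixed $y\ge1$, extending the known case $K=\Q$, $y=1$. We also find the order of magnitude of $F_K(x,y)$ in the whole range $1\le y\le x$. For $y\le\sqrt x$, it is
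$$\frac{x}{\log x}\cdot\frac{(\log 3y)^{1-\delta}}{(\log\log 3y)^{3/2}},\qquad \delta=1-\frac{1+\log\log2}{\log2}.$$
\end{abstract}

\maketitle

\section{Introduction and statement of results}

How often does $t^n-1$ have divisors of many different degrees? Over $\Q$, its irreducible factors are the cyclotomic polynomials $\Phi_d(t)$ with $d\mid n$, so the degrees of its divisors are the subset sums of the numbers $\varphi(d)$. When all degrees up to $n$ occur, $n$ is called \emph{$\varphi$-practical}. Thompson \cite{Th} proved that the number of $\varphi$-practical $n\le x$ has order $x/\log x$. One might expect many more integers to qualify if we ask for only one percent of the degrees. We will see that the count grows only by a constant factor, and we will determine how it depends on the proportion that is required.

Fix a number field $K$. Let $\DD(n)$ be the set of degrees of the divisors of $t^n-1$ in $K[t]$, including $0$. Put $\nu(n)=\#\DD(n)-1$ and
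$$F_K(x,y)=\#\{n\le x:\nu(n)\ge n/y\}.$$
Thus $F_\Q(x,1)$ counts the $\varphi$-practical numbers. For integers $v\ge1$ and $0\le k\le v$, let
$$H(v,k)=\frac{v-k+1}{v}\sum_{j\ge k}\frac{(v\log2)^j}{j!}.$$
Our results are as follows.

\begin{theorem}\label{order}
Let $x\ge2$ and $1\le y\le x$. Define integers $v$ and $k$ by
$$2^{v-1}\le 1+\log y<2^v,\qquad 2^{k-1}\le 1+\log\min(y,x/y)<2^k.$$
Then
$$F_K(x,y)\asymp H(v,k)\frac{x}{\log x},$$
with implied constants depending only on $K$. In particular, for $1\le y\le\sqrt x$,
\begin{equation}\label{special}
F_K(x,y)\asymp\frac{x}{\log x}\cdot\frac{(\log 3y)^{1-\delta}}{(\log\log 3y)^{3/2}},
\end{equation}
where $\delta=1-(1+\log\log2)/\log2=0.08607\ldots$.
\end{theorem}

\begin{theorem}\label{asymp}
For every fixed $y\ge1$, there is a constant $C_K(y)>0$ such that
$$F_K(x,y)\sim C_K(y)\frac{x}{\log x}\qquad(x\to\infty).$$
The function $C_K$ is continuous on $(1,\infty)$. When $y=1$, the error term is $O_K(x/\log^2x)$.
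\end{theorem}

Together, the theorems show that $C_K(y)\asymp(\log3y)^{1-\delta}(\log\log3y)^{-3/2}$. For $y>1$, our proof of Theorem \ref{asymp} gives no rate of convergence, and we do not obtain an asymptotic formula when $y$ grows with $x$.

The subject begins with the practical numbers, the integers $n$ such that every $m\le n$ is a sum of distinct divisors of $n$. Sharpening work of Tenenbaum \cite{Te}, Saias \cite{Sa} showed that their counting function has order $x/\log x$. Thompson \cite{Th} used his results to prove the case $K=\Q$, $y=1$ of Theorem \ref{order}, and Pollack and Thompson \cite{PT} proved the case $y=1$ for every number field. Weingartner \cite{W1} then found an asymptotic formula for the practical numbers. Building on it, Pomerance, Thompson and Weingartner \cite{PTW} showed that
$$F_\Q(x,1)=C\frac{x}{\log x}+O\Big(\frac{x}{\log^2x}\Big).$$
This is the case $K=\Q$, $y=1$ of Theorem \ref{asymp}. We know of no earlier asymptotic formula for a general number field, and of no earlier determination of the order of $F_K(x,y)$ for any $y>1$.

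By Saias' theorem, the number of $n\le x$ whose consecutive divisors have ratios at most $2y$ has order $x\log(2y)/\log x$. This would be the natural guess for \eqref{special}, but it is too large. The reason is that $n$ also needs enough small prime factors to generate the required number of subset sums. This leads to the barrier condition in Ford's work on divisors in intervals \cite{Fo}, which is the source of the exponents $\delta$ and $3/2$.

The results for $y=1$ rest on recursive criteria, which track a single interval of degrees as prime factors are adjoined. For $y>1$ there is no interval to start from. We create one by adjoining a bounded number of random primes (Proposition \ref{AP}). For Theorem \ref{asymp}, we also pass to a limiting measure on infinite products of primes, and identify the limit of $\nu(n)/n$ with the Lebesgue measure of a compact set.

We close the introduction with some notation. The letters $p$ and $q$ denote primes. We write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P(1)=1$ and $P^-(1)=\infty$, and $\tau(n)$ for the number of divisors. Let $n_z$ be the largest divisor of $n$ with no prime factor exceeding $z$. Let $\Delta$ be the absolute value of the discriminant of $K$. Implied constants may depend on $K$. Sums of sets are sumsets, and $c\mathcal A=\{ca:a\in\mathcal A\}$. A \emph{progression of length $\ell$} is a set of integers $\{c+dj:0\le j\le\ell\}$ with $d\ge1$. If $d=1$, we call it an \emph{interval} and write $[c,c+\ell]$.

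\section{Preliminary lemmas}

Let $T(n)=\max_{p\mid n}p/n_{p-1}$, with $T(1)=1$. By \cite[Lemma 2.2]{Te}, this is the largest ratio of consecutive divisors of $n$. We call $n$ \emph{$Z$-dense} if $T(n)\le Z$. Two facts are immediate from the definition. If $cn$ is $Z$-dense, then $n$ is $Zc$-dense. If $a=n_z$, then $n$ is $Z$-dense precisely when $a$ is $Z$-dense and $n/a$ is $Za$-dense. Let
$$D(x,Z,z)=\#\{n\le x:T(n)\le Z,\ P^-(n)>z\}.$$

\begin{lemma}[Saias, Weingartner, Pomerance--Weingartner]\label{dense}
Let $Z\ge2$ and $z\ge3/2$.
\begin{enumerate}
\item[(i)] For $x\ge1$, we have $D(x,Z,z)-1\ll x\log Z/(\log(xZ)\log z)$.
\item[(ii)] The limit $c(Z,z)=\lim_{x\to\infty}D(x,Z,z)(\log x)/x$ exists.
\item[(iii)] If $z$ is large and $x\ge z^4$, then $D(x,z^2,z)\gg x/\log x$.
\item[(iv)] For $x,z\ge2$, the number of $Z$-dense $n\le x$ with $P(n)\le z$ is
$$\ll\frac{x\log Z}{\log x}\exp\Big(-\frac{\log x}{3\log z}\Big).$$
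\end{enumerate}
\end{lemma}

For (i) and (ii), see \cite[Lemma 6 and Theorem 8]{W2}; both are trivial if $Z<z$. For (iii) and (iv), see \cite[Lemma 3 and Proposition 1]{PW}. Applying (i) to $D(x/c,Zc,3/2)$ gives
\begin{equation}\label{multiples}
\#\{n\le x:T(n)\le Z,\ c\mid n\}\ll\frac{\log(Zc)}{c}\cdot\frac{x}{\log x}\qquad(x\ge2).
\end{equation}

We turn to the sets $\DD(n)$. Note that $\{0,1,a\}\subseteq\DD(a)\subseteq\DD(n)$ whenever $a\mid n$. Define
$$L(n)=\min_{bc=n}\tau(c)\log(2b),$$
so that $L(n)\le\tau(n)$ and $L(nn')\le\tau(n')L(n)$.

\begin{lemma}\label{algebra}
If $(b,\Delta a)=1$, then
\begin{equation}\label{product}
\DD(ab)=\sum_{d\mid b}\varphi(d)\DD(a),
\end{equation}
and hence
\begin{equation}\label{sandwich}
\varphi(b)\DD(a)\subseteq\DD(ab)\subseteq\varphi(b)\DD(a)+[0,a(b-\varphi(b))].
\end{equation}
Moreover, $\log\#\DD(n)\ll L(n)$ for every $n$.
\end{lemma}

\begin{proof}
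Every irreducible factor of $\Phi_d$ over $K$ has degree $\varphi_K(d)=[K(\zeta_d):K]$. If $d'\mid a$ and $d\mid b$, then no prime ramifies in $K(\zeta_{d'})\cap\Q(\zeta_d)$, so this field is $\Q$. Therefore $\varphi_K(d'd)=\varphi_K(d')\varphi(d)$, which gives \eqref{product}. Separating the term $d=b$ gives \eqref{sandwich}.

Now let $n=bc$ be any factorization, and let $\kappa=[K:\Q]$. Group the divisors $d$ of $n$ according to $g=(d,c)$. Since $d/g$ divides $b$, each group has at most $b$ members. Each member satisfies $\varphi_K(g)\mid\varphi_K(d)$ and $\varphi(d)\le b\varphi(g)\le\kappa b\varphi_K(g)$. Thus a group contributes $j\varphi_K(g)$ to the degree of a divisor of $t^n-1$, for some integer $0\le j\le\kappa b^2$. It follows that $\#\DD(n)\le(1+\kappa b^2)^{\tau(c)}$.
\end{proof}

Let
$$R(n)=\max_{p\mid n}\sum_{q\mid n,\ q\ge p}\frac pq,\qquad R(1)=1.$$
If $n=ab$ with $(b,\Delta a)=1$ and $P^-(b)\ge z$, then $1-\varphi(b)/b\le R(n)/z$, and \eqref{sandwich} gives
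\begin{equation}\label{size}
\#\DD(n)\le\#\DD(a)\,\big(1+nR(n)/z\big).
\end{equation}
The next lemma will allow us to restrict our attention to dense integers.

\begin{lemma}\label{tight}
For $x\ge2$, $y\ge1$ and $Z\ge\max(2,\Delta)$, we have
\begin{gather}
\sum_{n\le x,\ T(n)\le Z}R(n)^2\ll\frac{x\log Z}{\log x},\label{Rmoment}\\
\#\{n\le x:\nu(n)\ge n/y,\ T(n)>Z\}\ll\frac{y^2\log Z}{Z^2}\cdot\frac{x}{\log x}.\label{notdense}
\end{gather}
\end{lemma}

\begin{proof}
For $S=\sum_{q\mid n,\,q>p}p/q$, the diagonal terms in $S^2$ total at most $S$. Hence $R(n)^2\ll1+\sum p^2/(qq')$, where $p<q<q'$ run over the primes dividing $n$. Now \eqref{Rmoment} follows from \eqref{multiples}, since
$$\sum_{p<q<q'}\frac{p\log(Zpqq')}{(qq')^2}\ll\sum_p\frac{\log Z}{p\log p}\ll\log Z.$$

Suppose that $n$ is counted in \eqref{notdense}, and write $T(n)=p/a$ with $a=n_{p-1}$. Then $p>\Delta$, so \eqref{size} gives $n/y\le(a+1)(1+nR(n)/p)\le4nR(n)/T(n)$. Thus $R(n)\ge T(n)/(4y)$. We apply \eqref{Rmoment} to each range $2^jZ<T(n)\le2^{j+1}Z$ and sum over $j\ge0$.
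\end{proof}

\section{Proof of the upper bound of Theorem \ref{order}}

Set $H(v,k)=H(v,0)$ for $k<0$. Comparing consecutive terms in the definition of $H$, we find that
\begin{equation}\label{Hreg}
H(v,k)\le H(v,k-1)\le5H(v,k),\qquad H(v,0)\asymp2^v.
\end{equation}
The terms with $j\ge0.9v$ decrease geometrically. Consequently, bounded changes in $v$ and $k$ alter $H(v,k)$ by a bounded factor, and
\begin{equation}\label{Hsum}
H(v,k)\asymp\sum_{k\le j\le v}\frac{v-j+1}{v}\cdot\frac{(v\log2)^j}{j!}\qquad(0\le k\le v).
\end{equation}
Stirling's formula gives $H(v,v)\asymp2^{(1-\delta)v}v^{-3/2}$, so \eqref{special} follows from the first assertion of Theorem \ref{order}.

As in \cite{Fo}, we divide the primes into blocks. Let $z_0=1$, and let $z_i$ be the largest prime for which $\sum_{z_{i-1}<p\le z_i}1/p\le\log2$. This sum exceeds $\log2-1/z_i$, and Mertens' theorem gives $\log z_i\asymp2^i$.

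We will use the cycle lemma \cite{DM}: if $r$ integers have sum $s>0$, then at most $s$ of their $r$ cyclic shifts have all partial sums positive, and exactly $s$ do if none of the integers exceeds $1$. For a vector $\bb$ of nonnegative integers, write $\bb!=\prod b_i!$ and $B_h=b_1+\dots+b_h$. The sum of $1/\bb!$ over all vectors with $r$ entries and sum $s$ is $r^s/s!$. Prefixing an entry $b_0=0$ and applying the cycle lemma to the numbers $1-b_i$, we obtain
\begin{equation}\label{below}
\sum_{\substack{B_r=s\\ B_h\le h\ (h\le r)}}\frac1{\bb!}=\frac{(r+1-s)(r+1)^{s-1}}{s!}\qquad(0\le s\le r).
\end{equation}
Prefixing $b_0=2$ and using the numbers $b_i-1$ instead, we obtain
\begin{equation}\label{above}
Q(m,u):=\sum_{\substack{B_m=m+u\\ B_h\ge h\ (h\le m)}}\frac1{\bb!}\le\frac{2(u+1)(m+1)^{m+u+1}}{(m+u+2)!}\qquad(u\ge0).
\end{equation}

The next lemma is modeled on the upper bound in \cite{Fo}.

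\begin{lemma}\label{ford}
For integers $v\ge1$ and $k\le v$, let $\mathcal A(v,k)$ be the set of $a$ with $P(a)\le z_v$ and $L(a)\ge2^k$. Then
$$\sum_{a\in\mathcal A(v,k)}\frac1a\ll H(v,k),\qquad\sum_{a\in\mathcal A(v,k)}\frac{\log a}a\ll2^vH(v,k).$$
Moreover, for $x\ge2$, the set $\mathcal A(v,k)$ has $O(H(v,k)x/\log x)$ members up to $x$.
\end{lemma}

\begin{proof}
We first bound the reciprocal sum of the squarefree members. Suppose that $a$ has $b_i$ prime factors in the $i$th block and $j=B_v$ prime factors in all. The integers with a given $\bb$ have reciprocal sum at most $(\log2)^j/\bb!$. Also $j\ge k$, since $L(a)\le\tau(a)$. This suffices unless $v$ is large and $k\ge0.9v$, which we now assume.

Let $u=\max_{0\le h\le v}(B_h-h)$, and let $m$ be the first index at which the maximum is attained. Taking $b=a_{z_m}$ in the definition of $L(a)$ gives
$$L(a)\ll2^{j-u}W,\qquad W=1+\sum_{i\le m}2^{i-m}b_i.$$
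Hence the indicator function of the condition $L(a)\ge2^k$ is $\ll W\min(1,2^{j-k-u})$.

Fix $j$, $u$ and $m$, and put $r=v-m$ and $s=j-m-u$. The vector $(b_{m+1},\dots,b_v)$ occurs in \eqref{below}. In the reversed vector $(b_m,\dots,b_1)$, the $h$th partial sum is strictly greater than $h$. Lowering one positive entry by $1$ therefore gives a vector occurring in $Q(m,u-1)$. For $m\ge1$, the sum of $W/(b_1!\cdots b_m!)$ is thus at most
$$Q(m,u)+2Q(m,u-1)\ll(u+1)\frac{(m+1)^{m+u-1}}{(m+u)!}.$$
The final bound also holds when $m=0$, in which case $u=0$.

Stirling's formula shows that $\binom js\theta^s(1-\theta)^{j-s}\ll(1+\min(s,j-s))^{-1/2}$ for $0\le\theta\le1$. Take $\theta=(r+1)/(v+2)$. Since $r\ge s$ and $j-s\ge m$, we find that
$$\frac{(m+1)^{m+u-1}}{(m+u)!}\cdot\frac{(r+1)^{s-1}}{s!}\ll\frac{(v+2)^j}{v\,j!}\big(1+\min(m,s)\big)^{-3/2}.$$
The last factor has a bounded sum over $m$. Also $r+1-s=v-j+u+1\le(v-k+1)(u+1)$. So the reciprocal sum of the squarefree members is
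$$\ll\frac{v-k+1}{v}\sum_{j\ge k}\frac{((v+2)\log2)^j}{j!}\sum_{u\ge0}(u+1)^2\min(1,2^{j-k-u}).$$
The inner sum is $O((j-k+1)^3)$. Since $0.9v\le k\le v$, the total is $O(H(v,k))$.

If $a=a'c$ lies in $\mathcal A(v,k)$, then $a'\in\mathcal A(v,k_c)$, where $k_c=k-\lceil\log\tau(c)/\log2\rceil$. By \eqref{Hreg}, we have $H(v,k_c)\ll\tau(c)^3H(v,k)$. Taking $c$ to be the squarefull part of $a$ gives the first estimate, since $\sum\tau(c)^3/c$ converges over squarefull $c$. The second follows on writing $\log a=\sum_{p^f\|a}\log p^f$ and taking $c=p^f$.

Finally, we sum the inequality $\log x\le x/a+\sum_{p^f\|a}\log p^f$ over the members $a\le x$. For each $f\ge1$, we have $\sum_{p:\,p^f\le X}\log p^f\ll f2^{-f}X$. By the first estimate, the result is $\ll xH(v,k)(1+\sum_ff^42^{-f})\ll xH(v,k)$.
\end{proof}

\begin{proof}[Proof of the upper bound]
First let $y\le x^{1/4}$, so that $k=v$. Choose a constant $C$ such that $Z=z_{v+C}\ge\max(\Delta,y^4)$. By Lemma \ref{tight}, all but $O(x/\log x)$ of the integers counted by $F_K(x,y)$ satisfy
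$$n>\sqrt x,\qquad T(n)\le Z,\qquad R(n)\le\sqrt Z.$$
The exceptions are acceptable, since $H(v,v)\gg1$. Write each remaining $n$ as $ab$ with $a=n_Z$. By \eqref{size}, we have $n/y\le\#\DD(a)\cdot2n/y^2$, so $\#\DD(a)\ge\max(2,y/2)$. Lemma \ref{algebra} then places $a$ in $\mathcal A=\mathcal A(v+C,v-C')$ for some constant $C'$. The integers with $b=1$ are handled by the last part of Lemma \ref{ford}. By Lemmas \ref{dense}(i) and \ref{ford}, the number with $b>1$ is at most
$$\sum_{a\in\mathcal A,\ a\le x}\big(D(x/a,Za,Z)-1\big)\ll\frac x{\log x}\sum_{a\in\mathcal A}\frac{\log(Za)}{a\log Z}\ll H(v,v)\frac x{\log x}.$$

Now let $y>x^{1/4}$, and put $w=\sqrt{x/y}$. Then $2^v\asymp\log x$ and $2^k\asymp\log 2w$. By \eqref{Hreg}, the number of $n\le x/w$ is $\ll5^{-k}x\ll H(v,k)x/\log x$. Any larger $n$ counted by $F_K(x,y)$ has $\nu(n)\ge w$, and so lies in $\mathcal A(v+C,k-C)$ for a suitable constant $C$. Lemma \ref{ford} completes the proof.
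\end{proof}

\section{Preliminary lemmas for the lower bound of Theorem \ref{order}}

We will build integers with many degrees in three steps. We first make $\DD(a)$ large, then produce a long progression, and finally let the progression grow.

\begin{lemma}\label{distinct}
There is a constant $M\ge1$ such that, for $1\le k\le v$, the integers $a$ with $\log a\le M2^v$ and $\#\DD(a)\ge2^{2^k}$ have reciprocal sum $\gg H(v,k)$.
\end{lemma}

\begin{proof}
Enlarging the field can only enlarge $\DD(a)$, so we may take $K=\Q$. Choose $C$ so that $z_{i+C-1}\ge\exp(2^{i+3})$ for all $i\ge1$. Let $k\le j\le v$, and let $i_1\le\dots\le i_j\le v$ be integers with $i_h\ge h$. We choose primes $p_1,\dots,p_j$ in turn, taking $p_h$ from block $i_h+C$.

Put $a'=p_1\cdots p_{h-1}$. The difference set $\DD(a')-\DD(a')$ has at most $3^{2^{h-1}}$ elements. We require that $p_h-1$ is not a quotient of two of them. This excludes at most $3^{2^h}$ primes, among them $p_1,\dots,p_{h-1}$. By \eqref{product}, it ensures that $\#\DD(a'p_h)=(\#\DD(a'))^2$. The permitted primes have reciprocal sum at least
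$$\log2-(3^{2^h}+1)\exp(-2^{h+3})\ge(1-2^{-h})\log2.$$

Each resulting $a=p_1\cdots p_j$ has $\#\DD(a)=2^{2^j}$. It arises at most $\bb!$ times, where $b_i=\#\{h:i_h=i\}$. The conditions $i_h\ge h$ are equivalent to the conditions $B_h\le h$. By \eqref{below} and \eqref{Hsum}, these integers have reciprocal sum
$$\gg\sum_{k\le j\le v}(\log2)^j\frac{(v+1-j)(v+1)^{j-1}}{j!}\gg H(v,k).$$
By Lemma \ref{algebra}, they lie in $\mathcal A(v+C,k-C')$ for some constant $C'$. Lemma \ref{ford} shows that those with $\log a>M2^v$ contribute $O(H(v,k)/M)$, and we take $M$ large.
\end{proof}

The growth step is the argument of \cite[Lemma 4.1]{Th}, applied to a progression.

\begin{lemma}\label{grow}
If $\PP$ is a progression of length $\ell$ and $m$ is $\ell$-dense, then $\sum_{d\mid m}\varphi(d)\PP$ is a progression of length $m\ell$ with the same common difference.
\end{lemma}

\begin{proof}
We may take $\PP=[0,\ell]$. If $p\le\ell$, then $[0,p^{i-1}\ell]+\varphi(p^i)[0,\ell]=[0,p^i\ell]$ for each $i\ge1$. This settles the case $m=p^f$. In general, we apply this case to the prime powers exactly dividing $m$, in increasing order of the primes.
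\end{proof}

It remains to produce a progression. Finding progressions in sumsets through the almost periodicity of a convolution is a standard method; see \cite{FHR}. The device of adjoining a few primes in order to enlarge a set of divisor sums also appears, with two primes, in \cite{Hu}. Here we use two groups of primes. The larger primes confine the Fourier transform to major arcs, and the smaller ones suppress the arcs with large denominators.

\begin{proposition}\label{AP}
For each $0<c\le1$ there is a constant $C$ such that the following holds for all large integers $N$. Suppose that $a\le N$ and $\#\DD(a)\ge N^c$. Then there is a set $\BB$ of integers $b\le N^C$, composed of primes in $(N,N^{200}]$, such that $\sum_{b\in\BB}1/b\ge1/C$ and, for each $b\in\BB$,
$$\DD(ab)\supseteq\{0,1\}+\PP$$
for some progression $\PP$ of length $N^{400}$.
\end{proposition}

\begin{proof}
Implied constants in this proof may depend on $c$. Choose integers $0\le u<d\le N^2$ so as to maximize $d^{c/4}\#A$, where
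$$A=\{j:u+dj\in\DD(a)\}\subseteq[0,N].$$
Comparison with $d=1$ gives $\#A\ge N^{c/2}\ge2$, so in fact $d\le N$. By maximality, a residue class to a modulus $s\le N$ contains at most $s^{-c/4}\#A$ elements of $A$. Write $e(\xi)=e^{2\pi i\xi}$ and $g(\xi)=(\#A)^{-1}\sum_{j\in A}e(-j\xi)$.

Let $p\in(N^2,N^4]$ and $q\in(N^{100},N^{200}]$ be random primes, each chosen with probability proportional to its reciprocal. For $s\le N$ and $(h,s)=1$, the Brun--Titchmarsh inequality and Parseval's identity give
\begin{equation}\label{major}
\mathbb E\,|g((p-1)h/s)|^2\ll\frac1{\varphi(s)}\sum_{l\bmod s}|g(l/s)|^2\le\frac{s^{1-c/4}}{\varphi(s)}\ll s^{-c/5}.
\end{equation}
Let $\Theta$ be the set of fractions modulo $1$ with denominator at most $N$. Put $W=N^{50}$, and let $\mathfrak m$ be the set of $\xi$ modulo $1$ whose distance from $\Theta$ exceeds $1/W$. If $\xi\in\mathfrak m$, then $\|s\xi\|\ge1/W$ for $1\le s\le N$. Expanding the square and summing by parts, we find that
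\begin{equation}\label{minor}
\mathbb E\,|g((q-1)\xi)|^2\ll\sum_{N^{100}<n\le N^{200}}\frac{|g((n-1)\xi)|^2}{n}\ll\frac{\log N}{\#A}+\frac W{N^{100}}\ll N^{-c/5}.
\end{equation}

Let $r=\lceil4000/c\rceil$ and $S=\lfloor\log\log N\rfloor$. Take independent copies $p_1,\dots,p_r$ of $p$ and $q_1,\dots,q_r$ of $q$. Given these primes, let $\mu_1$ and $\mu_2$ be the distributions of $\sum(q_i-1)j_i$ and $\sum(p_i-1)j_i$, where the $j_i$ are independent and uniform on $A$. Thus $\widehat\mu_1(\xi)=\prod g((q_i-1)\xi)$, and similarly for $\widehat\mu_2$. By \eqref{major} and \eqref{minor}, we have $\mathbb E|\widehat\mu_2(h/s)|\ll s^{-400}$, and $\mathbb E|\widehat\mu_1(\xi)|\ll N^{-400}$ on $\mathfrak m$. Hence, with probability $1-o(1)$, the primes are distinct and
\begin{equation}\label{goodprimes}
\int_{\mathfrak m}|\widehat\mu_1(\xi)|\,d\xi\le N^{-300},\qquad\sum_{S<s\le N}\ \sum_{\substack{h\bmod s\\(h,s)=1}}|\widehat\mu_2(h/s)|\le\frac1S.
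\end{equation}
Fix primes with these properties.

Let $\psi$ be a fixed Schwartz function whose Fourier transform takes values between $0$ and $1$, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. By Poisson summation, the function $j\mapsto W^{-1}\psi(j/W)\sum_{\theta\in\Theta}e(\theta j)$ on the integers has a Fourier transform that equals $1$ outside $\mathfrak m$. This transform lies between $0$ and $1$ everywhere, because the points of $\Theta$ are $N^{-2}$-separated. Convolving with $\mu_1$ and using \eqref{goodprimes}, we obtain
$$\mu_1(j)=\sum_{\theta\in\Theta}e(\theta j)c_\theta(j)+O(N^{-300}),\qquad c_\theta(j)=\frac1W\sum_l\mu_1(l)e(-\theta l)\psi\Big(\frac{j-l}W\Big).$$

Let $V$ be the largest average of $\mu_1$ over $W$ consecutive integers. Since $\mu_1$ is supported on $[0,rN^{201}]$, we have $V\gg N^{-201}$. The decay of $\psi$ and $\psi'$ gives
$$c_\theta(j)\ll V,\qquad c_\theta(j+h)-c_\theta(j)\ll V|h|/W.$$
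Now $\mu_2$ is supported on $[0,rN^5]$, and $\#\Theta\le N^2$. Therefore $\mu=\mu_1*\mu_2$ satisfies
$$\mu(j+h)=\sum_{\theta\in\Theta}e(\theta(j+h))\widehat\mu_2(\theta)c_\theta(j)+o(V)$$
uniformly for all $j$ and for $0\le h\le N^{21}$. If $S!\mid h$, then $e(\theta h)=1$ for each $\theta$ with denominator at most $S$, so \eqref{goodprimes} gives $\mu(j+h)=\mu(j)+o(V)$. There is some $j$ with $\mu(j)\ge VW/(W+rN^5)\ge V/2$. Since $S!\le N$, the support of $\mu$ contains a progression of length $N^{20}$.

It follows that $\sum(p_i-1)\DD(a)+\sum(q_i-1)\DD(a)$ contains a progression $\PP_0$ of that length. With $b_0=\prod p_iq_i$, equation \eqref{product} gives $\DD(ab_0)\supseteq\{0,1\}+\PP_0$. Finally, let $m$ be any product of $40$ distinct primes in $(N^{10},N^{20}]$. By \eqref{product} and Lemma \ref{grow}, the integer $b=b_0m$ has the required property. Each $b$ arises $O(1)$ times, so Mertens' theorem gives $\sum1/b\gg1$.
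\end{proof}

\section{Proof of the lower bound of Theorem \ref{order}}

\begin{proof}
Since $F_K(x,y)\ge F_\Q(x,1)\gg x/\log x$ by \cite[Theorem 1.2]{Th}, we may assume that $y$ is large. Let $M$ be as in Lemma \ref{distinct}.

First suppose that $y\le\sqrt x$. Let $C$ be given by Proposition \ref{AP} with $c=1/(2M)$. Put $v'=v-C'$ and $N=\lceil\exp(M2^{v'})\rceil$, where the constant $C'$ is so large that $N^{C+800}\le y$. Let $z=N^{200}$. Consider the integers $n=abm\le x$, where
\begin{itemize}
\item $a$ is one of the integers in Lemma \ref{distinct} for the pair $(v',v')$;
\item $b$ lies in the set attached to $a$ by Proposition \ref{AP};
\item $m$ is $z^2$-dense and $P^-(m)>z$.
\end{itemize}
These integers are distinct, since $a=n_N$ and $ab=n_z$. By \eqref{product} and Lemma \ref{grow}, the set $\DD(n)$ contains a progression of length $z^2m$. As $ab\le y$, we have $\nu(n)\ge m\ge n/y$. Also $x/(ab)\ge y\ge z^4$, so Lemma \ref{dense}(iii) gives
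$$F_K(x,y)\gg\frac x{\log x}\sum_{a,b}\frac1{ab}\gg H(v',v')\frac x{\log x}\gg H(v,v)\frac x{\log x}.$$

Now suppose that $y>\sqrt x$. Choose a constant $C$ with $M2^{v-C}\le\frac13\log x$. If $k\ge v-C$, then the inequality $F_K(x,y)\ge F_K(x,\sqrt x)$ and the previous case suffice. Otherwise, apply Lemma \ref{distinct} to the pair $(v-C,k+1)$. The resulting integers satisfy $a\le x^{1/3}$ and $\nu(a)\ge x/y$. Every product $ap$ with $x^{1/3}<p\le x/a$ is then counted by $F_K(x,y)$, and there are $\gg H(v,k)x/\log x$ such products.
\end{proof}

\section{Preliminary lemmas for Theorem \ref{asymp}}

In this section, $Z\ge\max(2,\Delta)$ is fixed, and implied constants may depend on it. The \emph{density} of a set $\mathcal S$ of integers will mean
$$\lim_{x\to\infty}\frac{\log x}x\,\#\{n\le x:T(n)\le Z,\ n\in\mathcal S\}.$$
Upper and lower densities are defined in the same way.

Let $z\ge2$ and $P(a)\le z$. By Lemma \ref{dense}, the set $\{n:n_z=a\}$ has density
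\begin{equation}\label{cylinder}
\frac{c(Za,z)}a\ll\frac{\log2a}{a\log z}
\end{equation}
if $a$ is $Z$-dense, and density $0$ otherwise. For fixed $z$, the estimate \eqref{multiples} and dominated convergence allow us to add these densities over any set of values of $a$. By Kolmogorov's extension theorem, there is a finite Borel measure $\Ms$ on the space of formal products $\nn=\prod_pp^{f_p}$, with integers $f_p\ge0$, such that $\Ms(\nn_z\in G)$ is the density of $\{n:n_z\in G\}$ for all $z$ and $G$.

Put $R(\nn)=\sup_zR(\nn_z)$. For almost every $\nn$, all of the integers $\nn_z$ are $Z$-dense, $\nn$ has infinitely many prime factors by \eqref{cylinder}, and $R(\nn)<\infty$ by \eqref{Rmoment}. From now on, we discard the exceptions. By \eqref{cylinder}, Lemma \ref{dense}(iv) and partial summation, we have $\int\log\nn_z\,d\Ms\ll\log z$. Hence
\begin{equation}\label{markov}
\Ms(\nn_z>z^M)\ll1/M\qquad(z\ge2,\ M\ge1).
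\end{equation}

\begin{definition}
An integer or formal product $n$ is \emph{$(z,\eta)$-regular} if $R(n)\le\sqrt z$ and every prime $p>z$ dividing $n$ satisfies $p^2\nmid n$ and $p\le\eta\,n_{p-1}$.
\end{definition}

\begin{lemma}\label{regular}
For fixed $\eta>0$, the upper density of the integers that are not $(z,\eta)$-regular tends to $0$ as $z\to\infty$. For almost every $\nn$ and every $\eta>0$, the product $\nn$ is $(z,\eta)$-regular for all large $z$.
\end{lemma}

\begin{proof}
By \eqref{Rmoment} and \eqref{multiples}, the integers with $R(n)>\sqrt z$, or with $p^2\mid n$ for some $p>z$, have upper density $O(1/z)$. Any other $Z$-dense exception has the form $n=apm$, where $a$ is $Z$-dense, $\max(z,\eta a)<p\le Za$, and $m$ is $Zap$-dense with $P^-(m)>p$. If $m=1$ and $n\le x$, then $a,p\ll_\eta\sqrt x$, which leaves $O_\eta(x/\log^2x)$ choices. By Lemma \ref{dense}(i), the number of exceptions $n\le x$ with $m>1$ is
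$$\ll_\eta\frac x{\log x}\sum_{\substack{a>z/Z\\T(a)\le Z}}\ \sum_{\eta a<p\le Za}\frac1{ap}\ll_\eta\frac x{\log x}\sum_{\substack{a>z/Z\\T(a)\le Z}}\frac1{a\log a}\ll\frac x{\log x\log z}.$$
This proves the first assertion.

An integer or formal product $n$ is irregular precisely when $n_w$ is irregular for some $w$, and then $n_w$ is irregular for all larger $w$. So the measure of the irregular products is at most the upper density just estimated. Regularity persists as $z$ or $\eta$ increases, and the second assertion follows.
\end{proof}

The next lemma says that a set of positive measure must meet its own multiples.

\begin{lemma}\label{insert}
Let $\Ms(S)>0$. There is an integer $M\ge1$ such that the following holds for every $C\ge1$ and all sufficiently large $z$. Suppose that each $a\le z^M$ of the form $\nn_z$, with $\nn\in S$, is given a set $\BB(a)$ of integers $b\le z^C$ with $P^-(b)>z$ and $\sum_{b\in\BB(a)}1/b\ge1/C$. Then there are $\nn\in S$ with $\nn_z\le z^M$, and $b\in\BB(\nn_z)$ coprime to $\nn$, such that $b\nn\in S$.
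\end{lemma}

\begin{proof}
If $n$ is $Z$-dense and $n\ge b$, then $bn$ is $Z$-dense. It follows that
\begin{equation}\label{multiply}
\Ms(bE)\ge\Ms(E)/b
\end{equation}
for every set $E$ determined by some $\nn_w$. By the monotone class theorem, this holds for all Borel sets $E$.

Use \eqref{markov} to choose $M$, and then $M'$ depending on $C$, so that each of the conditions $\nn_z>z^M$ and $\nn_{z^C}>z^{M'}$ holds on a set of measure at most $\Ms(S)/4$. There are sets $S_z$, determined by $\nn_z$, with $\Ms(S\triangle S_z)\to0$ as $z\to\infty$. Let $S'$ consist of the $\nn\in S\cap S_z$ with $\nn_z\le z^M$ and $\nn_{z^C}\le z^{M'}$. Then $\Ms(S')\ge\Ms(S)/3$ for large $z$.

A member $\nn$ of $S'$ has at most $M'$ prime factors in $(z,z^C]$, counted with multiplicity. So the $b\in\BB(\nn_z)$ that are not coprime to $\nn$ have reciprocal sum $O(CM'/z)$. Let $E_b$ be the set of $\nn\in S'$ that are coprime to $b$ and have $b\in\BB(\nn_z)$. By \eqref{multiply}, for large $z$,
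$$\sum_b\Ms(bE_b)\ge\sum_b\frac{\Ms(E_b)}b\ge\frac{\Ms(S)}{4C}.$$
No point lies in more than $2^{M'+C}$ of the sets $bE_b$, so the measure of their union is bounded away from $0$. This union is contained in $S_z$. It must therefore meet $S$ once $z$ is large.
\end{proof}

For $z\ge\Delta$, the inclusions \eqref{sandwich} show that the Hausdorff distance between $\DD(n)/n$ and $\DD(n_z)/n_z$ is at most
\begin{equation}\label{hausdorff}
\sum_{q\mid n,\ q>z}\frac1q\le\frac{R(n)}z.
\end{equation}
Hence $\DD(\nn_z)/\nn_z$ converges to a compact subset $\KK(\nn)$ of the unit interval, which contains $0$ and $1$. Let $\rho(\nn)$ be its Lebesgue measure. By \eqref{hausdorff},
\begin{equation}\label{cover}
\rho(\nn)\le2R(\nn)\,\#\DD(\nn_z)/z\qquad(z\ge\Delta).
\end{equation}

\begin{lemma}\label{atoms}
If $0<\alpha<1$, then $\Ms(\rho=\alpha)=0$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{insert} with $\BB(a)$ the set of primes in $(z,z^2]$. We obtain $\nn$ and a prime $q\nmid\Delta\nn$ with $\rho(q\nn)=\rho(\nn)=\alpha$. By \eqref{product},
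$$\KK(q\nn)=\Big(1-\frac1q\Big)\KK(\nn)+\frac1q\KK(\nn).$$
For compact sets $A,B\subset\mathbb R$ of positive measure, equality holds in the Brunn--Minkowski inequality $|A+B|\ge|A|+|B|$ only if both sets are convex \cite{HM}. Thus $\KK(\nn)$ is the whole unit interval, contrary to $\alpha<1$.
\end{proof}

\begin{lemma}\label{interval}
For almost every $\nn$ with $\rho(\nn)>0$, there is an $\eta>0$ such that $\DD(\nn_w)$ contains an interval of length at least $\eta\,\nn_w$ for all large $w$.
\end{lemma}

\begin{proof}
First, almost every $\nn$ has infinitely many prime factors $q\equiv-1\pmod d$ for every $d$. Otherwise, for some $d$ and $j$, the products with exactly $j$ such prime factors would have positive measure. This contradicts Lemma \ref{insert}, applied with $\BB(a)$ the set of primes $q\equiv-1\pmod d$ in $(z,z^2]$.

Let $\varepsilon>0$. Let $S$ consist of the $\nn$ with this property for which $\rho(\nn)\ge\varepsilon$, $R(\nn)\le1/\varepsilon$, and the conclusion of the lemma fails. It suffices to show that $\Ms(S)=0$. Suppose otherwise, take $M$ from Lemma \ref{insert}, and put $N=z^M$ for a large integer $z$. If $\nn\in S$ and $a=\nn_z\le N$, then \eqref{cover} gives $\#\DD(a)\ge N^{1/(2M)}$. So we may take $\BB(a)$ from Proposition \ref{AP}. Lemma \ref{insert} now supplies $\nn\in S$ and $b$ coprime to $\nn$ such that $b\nn\in S$ and
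$$\DD(ab)\supseteq\{0,1\}+\PP,\qquad a=\nn_z.$$
Here $\PP$ has length $\ell=N^{400}\ge Za$ and some common difference $d$.

For $w\ge\max(b,z)$, the integer $m=\nn_w/a$ is $\ell$-dense and coprime to $\Delta ab$, and $(b\nn)_w=abm$. By \eqref{product} and Lemma \ref{grow},
$$\DD(abm)\supseteq\mathcal E+\PP',\qquad\mathcal E=\sum_{d'\mid m}\varphi(d')\{0,1\}\subseteq[0,m],$$
where $\PP'$ has length $m\ell$ and common difference $d$. For large $w$, there are at least $d$ primes $q\mid m$ with $\varphi(q)\equiv-2\pmod d$. Since also $\varphi(1)=1$, the set $\mathcal E$ meets every residue class modulo $d$. Thus $\DD(abm)$ contains $[\min\PP'+m,\max\PP']$, an interval of length at least $m$. So $b\nn$ satisfies the conclusion with $\eta=1/(ab)$, contrary to $b\nn\in S$.
\end{proof}

Hausdorff convergence alone gives only an upper bound for $\nu(n)/n$. The intervals in Lemma \ref{interval} provide the matching lower bound.

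\begin{lemma}\label{stable}
For almost every $\nn$, there is an $\eta>0$ such that $\nu(n)/n\to\rho(\nn)$ as $z\to\infty$, uniformly over the $(z,\eta)$-regular integers $n$ with $n_z=\nn_z$.
\end{lemma}

\begin{proof}
Assume that $\nn$ satisfies the conclusions of Lemmas \ref{regular} and \ref{interval}. Take $\eta$ from Lemma \ref{interval}, or $\eta=1$ if $\rho(\nn)=0$. Write $\KK=\KK(\nn)$ and $R=R(\nn)$. Consider any sequence of pairs $(z,n)$ as in the statement, with $z\to\infty$. Then $n\to\infty$, and $\DD(n)/n\to\KK$ by \eqref{hausdorff}. Place a mass $1/n$ at each point of $\DD(n)/n$. Along a subsequence, these measures converge weakly to $f(\xi)\,d\xi$, where $0\le f\le1$ and $f$ vanishes outside $\KK$. It suffices to show that $f=1$ almost everywhere on $\KK$. We may assume that $\rho(\nn)>0$.

Fix a large prime $p\mid\nn$, and put $a=\nn_{p-1}$. Then $\nn$ is $(p-1,\eta)$-regular, and $\DD(a)$ contains an interval $I$ of length at least $\eta a$. For large $z$, we can write $n=apm$. Every prime $q\mid pm$ satisfies $q^2\nmid n$ and $q\le\eta\,n_{q-1}$, and
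$$\sum_{q\mid pm}\frac1q\le\frac Rp+\frac1{\sqrt z}\le\frac{2R}p\le\frac12.$$
By Lemma \ref{grow}, for each $q\mid m$ the set $\DD(n_{q-1})$ contains an interval $I_q$ of length at least $\eta\,n_{q-1}\ge q$.

Let $\xi\in\KK$, and choose $u\in\DD(a)$ with $|\xi-u/a|\le R/p$. Begin with the interval $J=(p-1)u+I\subseteq\DD(ap)$. Run through the primes $q\mid m$ in increasing order, each time replacing $J$ by $(q-1)J+I_q$. The new set is an interval in $\DD(n_q)$, at least $q-1$ times as long as the old one. Each of its points, divided by $n_q$, lies within $1/q$ of a point of the old interval divided by $n_{q-1}$. We end with an interval $J\subseteq\DD(n)$ of length at least $\eta a\varphi(m)\ge\eta n/(2p)$, and all of $J/n$ lies within $3R/p$ of $\xi$.

Passing to a further subsequence along which the endpoints of $J/n$ converge, we find that $f=1$ almost everywhere on a segment of length $\eta/(2p)$ within $3R/p$ of $\xi$. Since $p$ can be arbitrarily large, $\xi$ is not a density point of $\{f<1\}$. This holds for every $\xi\in\KK$, and Lebesgue's density theorem completes the proof.
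\end{proof}

\section{Proof of Theorem \ref{asymp}}

The positivity of $C_K(y)$ follows from Theorem \ref{order}. We treat the cases $y>1$ and $y=1$ separately.

\begin{proof}[Proof for $y>1$]
Fix $Z$ as in the previous section. Let $G(z,\eta)$ be the set of $a$ such that every $(z,\eta)$-regular integer $n$ with $n_z=a$ has $\nu(n)\ge n/y$. By Lemma \ref{regular}, the lower density of $\{n:\nu(n)\ge n/y\}$ is at least
$$\liminf_{z\to\infty}\Ms\big(\nn_z\in G(z,\eta)\big)$$
for each $\eta>0$. By Lemma \ref{stable}, almost every $\nn$ with $\rho(\nn)>1/y$ has $\nn_z\in G(z,\eta)$ for all small $\eta$ and all large $z$. Applying Fatou's lemma and letting $\eta\to0$, we see that this lower density is at least $\Ms(\rho>1/y)$.

In the same way, the lower density of $\{n:\nu(n)<n/y\}$ is at least $\Ms(\rho<1/y)$. By Lemma \ref{atoms}, these two bounds add up to the density of the set of all integers. Hence $\{n:\nu(n)\ge n/y\}$ has density $C_{K,Z}(y)=\Ms(\rho\ge1/y)$, which is continuous for $y>1$. By \eqref{notdense}, the upper and lower limits of $F_K(x,y)(\log x)/x$ are both
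$$C_{K,Z}(y)+O\big(y^2Z^{-2}\log Z\big),$$
with an implied constant depending only on $K$. Letting $Z\to\infty$, we conclude that the limit $C_K(y)$ exists. It is a locally uniform limit of continuous functions, so it is continuous on $(1,\infty)$.
\end{proof}

For $y=1$, we adapt the method of starters from \cite{PTW}. Call $n$ \emph{$K$-practical} if $\DD(n)=[0,n]$. Let $\Gamma(a)$ be the largest difference between consecutive elements of $\DD(a)$. The following recursion takes the place of the criterion involving $(n+1)/\varphi(n)$ that is used in \cite{PTW}.

\begin{lemma}\label{gap}
If $q\nmid\Delta a$ and $[0,a]\subseteq\DD(aq)$, then
$$\Gamma(aq)=\max\big(1,(q-1)\Gamma(a)-a\big).$$
\end{lemma}

\begin{proof}
For a finite multiset of positive integers, let $S(w)$ be the sum of the members smaller than $w$. The largest difference between consecutive subset sums is the maximum of $w-S(w)$ over the members $w$. Indeed, no subset sum is both greater than $S(w)$ and less than $w$, and the reverse inequality follows by adjoining the members in increasing order.

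Let $w$ run over the degrees of the irreducible factors of $t^a-1$, and let $S$ refer to this multiset. The irreducible factors of $t^{aq}-1$ have degrees $w$ and $(q-1)w$. Since $[0,a]\subseteq\DD(aq)$, a degree that is at most $a$ contributes at most $1$ to the maximum defining $\Gamma(aq)$. A degree $(q-1)w>a$ contributes $(q-1)(w-S(w))-a$. This last expression is nonpositive when $(q-1)w\le a$, and the lemma follows.
\end{proof}

\begin{proof}[Proof for $y=1$]
If $n$ is $K$-practical and $q>\Delta$ divides $n$, then \eqref{product} shows that
\begin{equation}\label{necessary}
[0,q-2]\subseteq\DD(n_{q-1}),\qquad\text{and so}\qquad q\le n_{q-1}+2.
\end{equation}
In the other direction, if $q\nmid\Delta a$, then
\begin{equation}\label{sufficient}
[0,\ell]\subseteq\DD(a)\ \text{ and }\ q\le\ell+2\quad\Longrightarrow\quad[0,q\ell]\subseteq\DD(aq).
\end{equation}

Call a $K$-practical number $m$ with $P(m)>\Delta$ a \emph{starter} unless $m=m'p$, with $m'$ a $K$-practical number and $p>P(m')>\Delta$. By \eqref{necessary} and \eqref{sufficient}, the $K$-practical numbers with $P(n)>\Delta$ form the disjoint union, over starters $m$, of the sets
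$$\{mp_1\cdots p_j:j\ge0,\ P(m)<p_1<\dots<p_j,\ p_i\le mp_1\cdots p_{i-1}+2\ \text{for all }i\}.$$
According to \cite[Theorem 3.1]{PTW}, the number of members of this set up to $x$ is
$$c_m\frac x{\log x}+O\Big(\frac{(\log2m)^6}m\cdot\frac x{\log^2x}\Big),$$
uniformly for all integers $m\ge1$ and $x\ge2$. Taking $x=2$ shows that $c_m\ll(\log2m)^6/m$. The integers with $P(n)\le\Delta$ are negligible. So it suffices to show that there are $O(x/\log^8x)$ starters up to $x$, for then $\sum(\log2m)^6/m$ converges over starters.

Let $x$ be large. Put $w_0=(\log x)^{10}$ and $w_i=\exp((\log x)^{i/10})$ for $i=1,2,3$. By \cite[Theorem 07]{HT}, there is a constant $c>0$ such that $\#\{n\le x:n_z>w\}\ll x\exp(-c\log w/\log z)$ for $2\le z\le w\le x$. Hence all but $O(x/\log^8x)$ integers $n\le x$ satisfy
$$n/n_{w_0}\text{ is squarefree},\qquad n_{w_0}\le w_1,\qquad n_{w_1}\le w_2,\qquad P(n)>w_3.$$
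Let $n$ be a starter with these properties. Write $n=ab$ with $a=n_{w_1}$, and put $p=P(b)$ and $q_0=P^-(b)$. By \eqref{necessary}, we have $w_1<q_0\le w_2+2<p$. Thus $n/p$ is not $K$-practical. By \eqref{necessary} and \eqref{sufficient}, neither is $n_w$ for any $w_1\le w<p$.

The same two statements show by induction that $[0,n_w/n_{w_0}]\subseteq\DD(n_w)$ for all $w\ge w_0$. For each $q\mid b$, we have $q>n_{w_0}$, and so $[0,n_{q-1}]\subseteq\DD(n_q)$. Lemma \ref{gap} now gives
$$\Gamma(n_q)+n_q\ge(q-1)\big(\Gamma(n_{q-1})+n_{q-1}\big),$$
with equality for $q<p$. Put $G=\Gamma(a)+a\le2a$. Since $\Gamma(n/p)>1$ and $\Gamma(n)=1$, we obtain $G\varphi(b/p)>ab/p$ and $G\varphi(b)\le ab+1$. Therefore
\begin{equation}\label{squeeze}
\Big|\frac{\varphi(b)}b-\frac aG\Big|\le\frac1{w_3},
\end{equation}
and in particular $\varphi(b)/b\ge1/3$.

The integer $n/q_0$ determines $a$, $G$ and $b/q_0$. If two of our starters have the same value of $n/q_0$, then \eqref{squeeze} shows that their primes $q_0$ and $q_0'$ satisfy $|1/q_0-1/q_0'|\le6/w_3$. Since both primes are at most $w_2+2$, they are equal. So the map $n\mapsto n/q_0$ is injective, and there are at most $x/w_1\ll x/\log^8x$ such starters.
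\end{proof}

\end{document}
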